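\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\x{{\bf x}}
\def\PD{{\rm PD}}
\def\PM{{\mathcal P}_{\tt m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\centerline{\LARGE \bf Exchangeable fragmentation-coalescence}
\vskip 2mm
\centerline{\LARGE \bf processes with a}
\vskip 2mm
\centerline{\LARGE \bf Poisson-Dirichlet equilibrium}
\vskip 15mm

\noindent{\bf Summary.} Bertoin proved that for $0<\alpha<1$ and $\theta>-\alpha$, the Poisson-Dirichlet law $\PD(\alpha,\theta)$ is reversible for one particular exchangeable fragmentation-coalescence process. We characterize all the processes of this type which leave $\PD(\alpha,\theta)$ invariant. Those with simple coagulations form an infinite-dimensional cone, in which Bertoin's process spans the only reversible ray. Three simultaneous collisions can never occur, and two can occur if and only if $\theta\geq 0$. For $\alpha=0$, the process is unique up to its speed.
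\vskip 5mm
\noindent{\bf A.M.S. Classification.} 60 J 25, 60 J 27, 60 G 09
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix $0\leq\alpha<1$ and $\theta>-\alpha$. Break a stick of unit length by removing, at the $n$-th step, an independent beta$(1-\alpha,\theta+n\alpha)$ fraction of what is left. The ranked sequence of the pieces has the Poisson-Dirichlet distribution $\PD(\alpha,\theta)$; see Pitman and Yor \cite{PY} and Pitman \cite{CSP}. These laws often appear as equilibria of systems of masses which split and merge. For $\alpha=0$ and binary transitions, this has been studied by Tsilevich \cite{Tsi}, Pitman \cite{PiGEM}, Mayer-Wolf {\it et al.} \cite{MWZZ}, Diaconis {\it et al.} \cite{DMWZZ} and Handa \cite{Ha}, among others.

The Exchangeable Fragmentation-Coalescence (EFC) processes of Berestycki \cite{Ber} superpose an exchangeable coalescent and a homogeneous fragmentation. Every non-trivial EFC process has a unique equilibrium, which is seldom explicit. Much of the later work on these processes concerns the number of blocks \cite{KPRS,Fou,FZ}. For $0<\alpha<1$, Bertoin \cite{Be} found an EFC process for which $\PD(\alpha,\theta)$ is reversible. Its coagulations are simple, which means that each of them creates a single new block, and they are governed by the measure $(1-u)^{\theta/\alpha}\d u$. Its dislocations are governed by the infinite measure $\PD(\alpha,-\alpha)$ of Basdevant \cite{Bas}. Behind this result lies the duality of Pitman \cite{Pi} between a coagulation and a fragmentation operator, which has since been extended in several ways \cite{DGM,Ja,HJL}. In these dualities, as in Bertoin's theorem, the fragmentation is the time-reversal of the coagulation.

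The purpose of this work is to find all the EFC processes with equilibrium $\PD(\alpha,\theta)$, with no assumption of reversibility. One might expect Bertoin's process to be the only one, but this fails for every $0<\alpha<1$ and $\theta>-\alpha$. For instance, the Bolthausen-Sznitman coalescent, combined with the binary fragmentation in which every mass splits in proportions $(s,1-s)$ at rate $\alpha s^{-1-\alpha}(1-s)^{-1}\d s$, has equilibrium $\PD(\alpha,\alpha)$. Here every coagulation involves infinitely many masses, whereas every dislocation produces only two.

Theorem \ref{T1} solves the problem for simple coagulations, the setting of \cite{Be}. The dislocation measure has to be a mixture of an explicit family $(\nu_r,0\leq r\leq\infty)$, which runs from $\PD(\alpha,-\alpha)$ to the binary measure above. The mixing measure is tied to the coagulation rates by a single identity between functions of one variable. Bertoin's process corresponds to a point mass at $r=0$, and it is the only reversible solution. As an application, we find exactly which beta-coalescents can be balanced by a fragmentation.

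Theorem \ref{T2} deals with arbitrary EFC processes. For $\theta<0$ there are no further solutions. For $\theta\geq0$ there are, but at most two collisions can take place at the same time. For these further solutions, our necessary and sufficient condition is an explicit formula for the splitting rates; we do not have a description of the dislocation measure as concrete as that in Theorem \ref{T1}. Finally, Theorem \ref{T3} shows that the case $\alpha=0$ is rigid.

\section{Some preliminaries}

This section fixes the notation and turns invariance into a system of linear equations. We refer to \cite{RFC,CSP} for random partitions and to \cite{Ber} for EFC processes. Until Theorem \ref{T3}, we assume that $0<\alpha<1$ and we set
$$\tau=\theta/\alpha>-1 .$$

\subsection{Paint-boxes and sampling formulas}

Let $\PM$ be the compact space of sequences $\x=(x_1,x_2,\ldots)$ with $x_1\geq x_2\geq\cdots\geq0$ and $x_0:=1-\sum_{i\geq1}x_i\geq0$. The paint-box based on $\x$ gives to each integer, independently, the colour $i\geq1$ with probability $x_i$ and no colour with probability $x_0$. Its blocks are the colour classes, and the integers with no colour are singletons. We write ${\tt p}_{\x}(n_1,\ldots,n_k)$ for the probability that its restriction to $[n]=\{1,\ldots,n\}$ equals a given partition with block sizes $n_1,\ldots,n_k$. Since each colour is used by at most one block, we have, for indeterminates $z_1,z_2,\ldots$,
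\begin{equation}\label{paint}
1+\sum_{k\geq1}\frac1{k!}\sum_{j_1,\ldots,j_k\geq 1}{\tt p}_{\x}(j_1,\ldots,j_k)\,z_{j_1}\cdots z_{j_k}
=\e^{z_1x_0}\prod_{i\geq1}\Big(1+\sum_{j\geq1}z_jx_i^j\Big).
\end{equation}

Write $(a)_{\ell\uparrow}=a(a+1)\cdots(a+\ell-1)$ and
$$v_k=(\tau+1)_{k-1\uparrow},\qquad w_n=\alpha(1-\alpha)_{n-1\uparrow},\qquad
w(z)=\sum_{n\geq1}w_n\frac{z^n}{n!}=1-(1-z)^\alpha .$$
Let $\rho_n$ be the law of the restriction to $[n]$ of a paint-box based on a $\PD(\alpha,\theta)$ variable. By Pitman's sampling formula, a partition $\gamma$ with block sizes $n_1,\ldots,n_k$ has probability
\begin{equation}\label{PSF}
\rho_n(\gamma)=\frac{v_k\,w_{n_1}\cdots w_{n_k}}{\alpha(\theta+1)_{n-1\uparrow}} .
\end{equation}
Let $B_{n,j}$ be the sum of $w_{n_1}\cdots w_{n_j}$ over all partitions of $[n]$ into $j$ blocks. Thus $\sum_nB_{n,j}z^n/n!=w(z)^j/j!$. We set
$$\beta_{n,j}=B_{n,j}/w_n,\qquad b_n(t)=\sum_{j=1}^n\beta_{n,j}t^j ,$$
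and note that $\beta_{n,1}=1$.

Throughout, $(T_t,t\geq0)$ is a stable subordinator with $\E(\e^{-qT_t})=\exp(-tq^\alpha)$. Its L\'evy measure is $\pi(\d y)=\alpha y^{-1-\alpha}\d y/\Gamma(1-\alpha)$, and $\int y^n\e^{-y}\pi(\d y)=w_n$.

\subsection{EFC processes and their rates}

The following facts are taken from Sections 3 and 4 of \cite{Ber}. An EFC process $\Pi$ takes values in the partitions of $\N$, and has four characteristics:
\begin{itemize}
\item a Kingman coefficient $\kappa\geq0$;
\item a coagulation measure $\mu$ on $\PM\setminus\{(0,0,\ldots)\}$ with $\int\sum_{i\geq 1} x_i^2\,\mu(\d\x)<\infty$;
\item an erosion coefficient $\eta\geq0$;
\item a dislocation measure $\nu$ on $\PM\setminus\{(1,0,\ldots)\}$ with $\int(1-x_1)\nu(\d\x)<\infty$.
\end{itemize}
Each restriction $\Pi_{|[n]}$ is a Markov chain with two kinds of jumps. First, when there are $j_1+\cdots+j_k>k$ blocks, they merge into $k$ prescribed groups of $j_1,\ldots,j_k$ blocks at rate
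$${\tt c}(j_1,\ldots,j_k)=\int{\tt p}_{\x}(j_1,\ldots,j_k)\mu(\d\x)+\kappa{\bf 1}_{\{j_1+\cdots+j_k=k+1\}} .$$
Second, each block splits into $k\geq2$ prescribed parts with sizes $n_1,\ldots,n_k$ at rate
$${\tt s}(n_1,\ldots,n_k)=\int{\tt p}_{\x}(n_1,\ldots,n_k)\nu(\d\x)+\eta{\bf 1}_{\{k=2\}}\big({\bf 1}_{\{n_1=1\}}+{\bf 1}_{\{n_2=1\}}\big).$$

Let $\lambda_k$ be the total rate of coagulation when there are $k$ blocks, and $\Phi(n)$ the total rate of splitting of a block of size $n$. So $\lambda_1=\Phi(1)=0$, and $\lambda_k/k^2\to\kappa/2$ by dominated convergence. We agree that ${\tt c}(1,\ldots,1)=-\lambda_k$ (with $k$ arguments) and ${\tt s}(n)=-\Phi(n)$. Then ${\tt s}$ obeys the addition rule
\begin{equation}\label{add}
{\tt s}(n_1,\ldots,n_k)={\tt s}(n_1,\ldots,n_k,1)+\sum_{i=1}^k{\tt s}(n_1,\ldots,n_i+1,\ldots,n_k),\qquad k\geq1 .
\end{equation}
Conversely, a symmetric function ${\tt s}$ which fulfills \eqref{add} and ${\tt s}(1)=0$, and is nonnegative for $k\geq2$, comes from a unique pair $(\eta,\nu)$.

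Coagulations are called {\it simple} when $\mu(x_2>0)=0$. They are then encoded by the finite measure $\Lambda(\d u)=\kappa\delta_0(\d u)+u^2\mu(x_1\in\d u)$ on $[0,1]$. For $j\geq2$ and $k$ arguments,
$${\tt c}(j,1,\ldots,1)=\int u^{j-2}(1-u)^{k-1}\Lambda(\d u).$$

The ranked asymptotic frequencies of the blocks of $\Pi$ form a Feller process ${\bf X}$ on $\PM$. The law $\PD(\alpha,\theta)$ is invariant for ${\bf X}$ if and only if $\rho_n$ is invariant for $\Pi_{|[n]}$ for every $n$. Unless all four characteristics vanish, ${\bf X}$ has exactly one invariant law.

\subsection{The balance equations}

It is convenient to normalize the splitting rates by setting
$$G(n_1,\ldots,n_k)=\frac{w_{n_1+\cdots+n_k}}{w_{n_1}\cdots w_{n_k}}\,{\tt s}(n_1,\ldots,n_k),$$
so that $G(n)=-\Phi(n)$. For ${\bf n}=(n_1,\ldots,n_k)$, write $|{\bf n}|=\sum n_i$ and ${\bf n}_I=(n_i,i\in I)$, and let ${\bf n}^{i+}$ be obtained from ${\bf n}$ by adding $1$ to $n_i$. Because $w_{n+1}=(n-\alpha)w_n$, the addition rule becomes
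\begin{equation}\label{AR}
\alpha(k-1)G({\bf n})=\alpha G({\bf n},1)+\sum_{i=1}^k(n_i-\alpha)\big(G({\bf n}^{i+})-G({\bf n})\big).
\end{equation}
For $k=1$, this reads
\begin{equation}\label{AR1}
\alpha G(n,1)=(n-\alpha)\big(\Phi(n+1)-\Phi(n)\big).
\end{equation}

\begin{lemma}\label{L1}
{\rm (i)} The law $\PD(\alpha,\theta)$ is invariant if and only if, for all $k\geq1$ and ${\bf n}\in\N^k$,
\begin{equation}\label{B}
\sum_{\varnothing\neq I\subseteq[k]}v_{k-|I|+1}\,G({\bf n}_I)+\sum_{{\bf j}\in\N^k}v_{|{\bf j}|}\,{\tt c}({\bf j})\prod_{i=1}^k\beta_{n_i,j_i}=0 .
\end{equation}
{\rm (ii)} Given $(\kappa,\mu)$, the system \eqref{B} has a unique real solution $G$. This solution is symmetric, depends linearly on $(\kappa,\mu)$, and fulfills \eqref{AR} and $G(1)=0$. Hence at most one pair $(\eta,\nu)$ makes $\PD(\alpha,\theta)$ invariant, and there is one if and only if $G\geq0$ on $\N^k$ for all $k\geq2$.
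\end{lemma}

\proof (i) Let $Q_n$ be the rate matrix of $\Pi_{|[n]}$, and let $\gamma$ have block sizes ${\bf n}$. We list the contributions to $\rho_nQ_n(\gamma)$, leaving out the denominator of \eqref{PSF}. The partition obtained by merging the blocks of $\gamma$ indexed by $I$ has weight $v_{k-|I|+1}w_{|{\bf n}_I|}\prod_{i\notin I}w_{n_i}$, and jumps to $\gamma$ at rate ${\tt s}({\bf n}_I)$. The partitions obtained by cutting the $i$-th block into $j_i$ parts, for each $i$, have total weight $v_{|{\bf j}|}\prod_i B_{n_i,j_i}$, and each jumps to $\gamma$ at rate ${\tt c}({\bf j})$. The terms with $|I|=1$ or ${\bf j}=(1,\ldots,1)$ account for $Q_n(\gamma,\gamma)$. Dividing by $\prod_i w_{n_i}$ gives \eqref{B}.

(ii) The term $I=[k]$ in \eqref{B} is $G({\bf n})$. So existence, uniqueness, symmetry and linearity follow by induction on $k$, and $G(1)=\lambda_1=0$. Let ${\tt s}$ be the signed function which corresponds to $G$, and build matrices $Q_n$ from ${\tt c}$ and ${\tt s}$ as before, with diagonal entries $-\lambda_k+\sum_i{\tt s}(n_i)$. Then $\rho_nQ_n=0$ for all $n$.

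For a partition $\gamma$ of $[n]$, let $D(\gamma)$ be the right side of \eqref{add} minus its left side. Suppose that $D$ vanishes on the partitions of smaller sets. Then, for every partition $\gamma'$ of $[n+1]$,
$$\sum_{\gamma'':\,\gamma''_{|[n]}=\gamma}Q_{n+1}(\gamma',\gamma'')=Q_n(\gamma'_{|[n]},\gamma)+{\bf 1}_{\{\gamma'\hbox{ \scriptsize has one block}\}}D(\gamma).$$
Indeed, the coagulation rates are compatible with restriction. So are the splitting rates of a block which does not contain $n+1$, and those of a block with at most $n$ elements. Multiplying by $\rho_{n+1}(\gamma')$ and summing over $\gamma'$, we get $D(\gamma)=0$. This proves \eqref{add} by induction, and the last assertion follows from Section 2.2. \QED

\section{Processes with simple coagulations}

Let $\Delta_1>\Delta_2>\cdots$ be the jumps of $T$ on $[0,1]$. For $0\leq r<\infty$, we add to these jumps one atom of size $r$, normalize, and bias by the total mass to the power $\alpha$. That is, we define a measure $\nu_r$ on $\PM$ by
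$$\int f\,\d\nu_r=\Gamma(1-\alpha)\,\E\left((r+T_1)^\alpha f\Big(\frac{(r,\Delta_1,\Delta_2,\ldots)^\downarrow}{r+T_1}\Big)\right),$$
where $\downarrow$ denotes the decreasing rearrangement. The measure $\nu_0$ is $\PD(\alpha,-\alpha)$, normalized as in \cite{Be}. We also define $\nu_\infty$ as the image of $\alpha s^{-1-\alpha}(1-s)^{-1}\d s$, $0<s<1$, by the map $s\mapsto(s,1-s,0,\ldots)^\downarrow$. For $x>0$, put
$$\varphi_r(x)=\int_0^\infty\e^{-a}\big(1-\e^{-r(ax)^{1/\alpha}}\big)\d a ,$$
so that $\varphi_0=0$ and $\varphi_\infty=1$. Finally, set
$$S_\Lambda(x)=(\tau+1)\int_{[0,1]}\frac{\Lambda(\d u)}{(1-u+ux)^{\tau+2}} .$$
The derivatives of $S_\Lambda$ at $1$ give the moments of $\Lambda$, so $S_\Lambda$ determines $\Lambda$. For Bertoin's measure $\Lambda_\tau(\d u)=(1-u)^\tau\d u$, one has $S_{\Lambda_\tau}(x)=1/x$.

\begin{theorem}\label{T1}
Consider an EFC process with simple coagulations and characteristics $\Lambda$, $\eta$ and $\nu$.

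{\rm (i)} The law $\PD(\alpha,\theta)$ is invariant for ${\bf X}$ if and only if $\eta=0$ and there is a finite measure $m$ on $[0,\infty]$ such that $\nu=\int\nu_r\,m(\d r)$ and
\begin{equation}\label{main}
S_\Lambda(x)=\int_{[0,\infty]}\Big(\frac1x+\frac{\varphi_r(x)}{x^2}\Big)m(\d r)\qquad\hbox{for all }x>0 .
\end{equation}

{\rm (ii)} In that case, it is reversible for ${\bf X}$ if and only if $m$ is carried by $\{0\}$, that is, if and only if $(\Lambda,\nu)$ is a multiple of $(\Lambda_\tau,\PD(\alpha,-\alpha))$.
\end{theorem}

The proof rests on two lemmas. The first is a sampling formula for $\nu_r$; the case $r=0$ is due to Basdevant \cite{Bas}. For $k\geq2$ and $n\geq1$, set $U_\infty(k)=0$, $M_0(k,n)=0$, and otherwise
\begin{align*}
U_r(k)&=\frac1{(k-2)!}\int_0^\infty a^{k-2}\e^{-a-ra^{1/\alpha}}\d a,\\
M_r(k,n)&=\frac{\alpha}{(k-2)!\,w_n}\int_0^\infty (y/r)^{\alpha(k-2)}\,y^{n-1}\e^{-(y/r)^\alpha-y}\,\d y .
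\end{align*}
In particular, $M_\infty(k,n)={\bf 1}_{\{k=2\}}\,\alpha(n-1)!/w_n$.

\begin{lemma}\label{L2}
For $r\in[0,\infty]$ and $k\geq2$, the normalized splitting rates of $\nu_r$ are
\begin{equation}\label{Gr}
G_r(n_1,\ldots,n_k)=(k-2)!\Big(U_r(k)+\sum_{i=1}^kM_r(k,n_i)\Big).
\end{equation}
Moreover $1\leq G_r(1,1)\leq2$,
\begin{equation}\label{Ur}
U_r(k)={\bf 1}_{\{r=0\}}+\sum_{j>k}M_r(j,1),
\end{equation}
and, for $0\leq z<1$ and $x=(1-z)^\alpha$,
\begin{equation}\label{Gn1}
\sum_{n\geq1}G_r(n,1)\,w_n\frac{z^n}{n!}=\int_x^1\Big(1+\frac{\varphi_r(t)}t\Big)\d t .
\end{equation}
\end{lemma}

\proof For $r=\infty$, \eqref{Gr} is a beta integral, and the other claims follow at once. Let $r<\infty$ and $n=|{\bf n}|$. For a sequence ${\bf y}$ with sum $t>0$, let $P({\bf y})=t^n{\tt p}_{{\bf y}/t}({\bf n})$. This is the sum of $y_{i_1}^{n_1}\cdots y_{i_k}^{n_k}$ over distinct indices. A gamma integral gives
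$$w_n\,\Gamma(1-\alpha)\,t^\alpha\,{\tt p}_{{\bf y}/t}({\bf n})=\int_0^\infty a^{-2}\e^{-a^{1/\alpha}t}P(a^{1/\alpha}{\bf y})\,\d a .$$
Take ${\bf y}=(r,\Delta_1,\Delta_2,\ldots)$. The points $a^{1/\alpha}\Delta_i$ form a Poisson measure with intensity $a\pi$. We apply the Mecke formula, and distinguish whether or not one of the $k$ indices designates the atom $r$. With $y=ra^{1/\alpha}$, this yields
$$G_r({\bf n})=\int_0^\infty\e^{-a-y}\Big(a^{k-2}+a^{k-3}\sum_{i=1}^k\frac{y^{n_i}}{w_{n_i}}\Big)\d a .$$
This is \eqref{Gr}, since $\d a/a=\alpha\,\d y/y$ when $r>0$.

Integrations by parts give $U_r(2)+M_r(2,1)=1$ and $U_r(k)-U_r(k+1)=M_r(k+1,1)$. The first identity shows that $G_r(n,1)=1+M_r(2,n)$, and hence that $1\leq G_r(1,1)\leq 2$. The second gives \eqref{Ur}, because $U_r(k)\to{\bf 1}_{\{r=0\}}$ as $k\to\infty$. Finally, with $\psi(a)=1-\exp(-ra^{1/\alpha})$, the left side of \eqref{Gn1} equals
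$$w(z)+\int_0^\infty\e^{-a}\big(\psi(a)-\psi(ax)\big)\frac{\d a}a=1-x+\int_x^1\d t\int_0^\infty\e^{-a}\psi'(at)\,\d a ,$$
and the inner integral is $\varphi_r(t)/t$. \QED

The bounds on $G_r(1,1)$ show that $\int\nu_r\,m(\d r)$ is a dislocation measure exactly when $m$ is finite. Let us call $G$ {\it additive} if, for each $k$, there is a function $g_k$ with
$$G(n_1,\ldots,n_k)=g_k(n_1)+\cdots+g_k(n_k).$$
The key point is that this property characterizes the mixtures of the $\nu_r$. As in the classification of Gibbs partitions by Gnedin and Pitman \cite{GP}, the question comes down to finding the nonnegative solutions of a recursion in two indices.

\begin{lemma}\label{L3}
The function $G$ associated with a pair $(\eta,\nu)$ is additive if and only if $\eta=0$ and $\nu=\int\nu_r\,m(\d r)$ for some finite measure $m$ on $[0,\infty]$.
\end{lemma}

\proof Sufficiency follows from \eqref{Gr}. Suppose that $G$ is additive. For $k\geq2$, set $f(k,n)=g_k(n)/(k-2)!$, which is nonnegative because $kg_k(n)=G(n,\ldots,n)$. Set also $d_k=f(k+1,1)/k$. Let $(K_t,N_t)$ be the pair of independent linear birth processes with generator
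$${\mathcal L}h(k,n)=\alpha(k-1)\big(h(k+1,n)-h(k,n)\big)+(n-\alpha)\big(h(k,n+1)-h(k,n)\big).$$
At ${\bf n}=(n,\ldots,n)$, equation \eqref{AR} says that ${\mathcal L}f(k,n)=-\alpha(k-1)d_k$. So the nonnegative function $f(k,n)+\sum_{2\leq j<k}d_j$ is harmonic, and it defines a supermartingale along $(K_t,N_t)$. Since $K_t\to\infty$, Fatou's lemma gives
$$a_k:=\sum_{j\geq k}d_j\leq f(k,n).$$
Therefore $M(k,n)=f(k,n)-a_k$ is nonnegative and harmonic. The nonnegative sequence $U(k)=ka_k$ fulfills $U(k)-U(k+1)=kd_k-a_{k+1}=M(k+1,1)$. Writing $c\geq0$ for its limit, we have $\sum_jM(j,1)<\infty$ and
\begin{equation}\label{dec}
G({\bf n})=(k-2)!\Big(c+\sum_{j>k}M(j,1)+\sum_{i=1}^kM(k,n_i)\Big).
\end{equation}

To identify $M$, consider the series
$$\Psi(p,q)=\sum_{k\geq2,\,n\geq1}M(k,n)\,w_n\,(1-p)^{k-2}\frac{(1-q)^{n-1}}{(n-1)!}.$$
When $(K_0,N_0)=(2,1)$, we have
$$\P(K_t=k,N_t=n)=\e^{-t}(1-\e^{-\alpha t})^{k-2}\frac{w_n}{\alpha(n-1)!}(1-\e^{-t})^{n-1}.$$
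The supermartingale property thus gives $\Psi(\e^{-\alpha t},\e^{-t})\leq\alpha\e^tM(2,1)$ for all $t$. Hence the series converges on $]0,2[^2$. The equation ${\mathcal L}M=0$ translates into $\Psi+\alpha p\,\partial_p\Psi+q\,\partial_q\Psi=0$, that is,
\begin{equation}\label{hom}
\Psi(s^\alpha p,sq)=s^{-1}\Psi(p,q).
\end{equation}
We use \eqref{hom} to extend $\Psi$ to $]0,\infty[^2$. The coefficients of the series are nonnegative, so $\Psi$ is completely monotone on $]0,1[^2$, and therefore on the whole quadrant. By Bernstein's theorem in two variables (see Chapter 4 of \cite{Bo}), there is a unique measure $\chi$ on $[0,\infty[^2$ such that
$$\Psi(p,q)=\int\e^{-pa-qy}\chi(\d a,\d y).$$

By \eqref{hom}, the image of $\chi$ by $(a,y)\mapsto(s^\alpha a,sy)$ is $s^{-1}\chi$. Further,
$$\int\e^{-y}\d\chi=\Psi(0+,1)=\alpha\sum_kM(k,1)<\infty .$$
The axis $\{y=0\}$ has finite mass and is preserved by the scaling, so its mass is zero. On $\{y>0\}$ we use the coordinates $y$ and $r=ya^{-1/\alpha}\in\,]0,\infty]$. The scaling fixes $r$, so $\chi(r\in A,y\leq t)=t\,\chi(r\in A,y\leq1)$. Thus $\chi=\alpha\,m(\d r)\,\d y$ for a finite measure $m$ on $]0,\infty]$.

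Differentiating $\Psi$ at $(1,1)$ now gives $M=\int M_r\,m(\d r)$. Add to $m$ an atom of mass $c$ at $0$. Then \eqref{Gr}, \eqref{Ur} and \eqref{dec} show that $G=\int G_r\,m(\d r)$. Since the splitting rates determine $(\eta,\nu)$, the lemma is proved. \QED

\noindent{\bf Proof of Theorem \ref{T1}:}\hskip10pt (i) Let $G^\Lambda$ be the solution of \eqref{B}. As coagulations are simple, ${\tt c}({\bf j})$ vanishes when two of the $j_i$ exceed $1$. Since $\beta_{n,1}=1$, the second sum in \eqref{B} is an additive function of ${\bf n}$. By induction on $k$, $G^\Lambda$ is additive. In view of Lemmas \ref{L1} and \ref{L3}, it remains to show that $G^\Lambda$ equals $G^m:=\int G_r\,m(\d r)$ if and only if \eqref{main} holds.

We claim that $G^\Lambda=G^m$ as soon as they agree for $k=1$. Their difference is additive and fulfills \eqref{AR}. If it vanishes on $\N^k$, then by \eqref{AR} it vanishes at every $({\bf n},1)$ with ${\bf n}\in\N^k$. Taking ${\bf n}=(1,\ldots,1)$ and then ${\bf n}=(n,\ldots,n)$, we see that it vanishes on $\N^{k+1}$. This proves the claim.

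Now let $\Phi(n)=-G^m(n)$, which is $O(n)$, and define for $x$ near $1$
$$H(x)=\sum_{n\geq2}\Phi(n)w_n\frac{z^n}{n!},\qquad x=(1-z)^\alpha=1-w(z).$$
Note that $H(1)=H'(1)=0$. The equations \eqref{B} with $k=1$ read
$$\Phi(n)w_n=\sum_{j\geq2}v_jB_{n,j}\int u^{j-2}\Lambda(\d u).$$
They hold for all $n$ if and only if
$$H(x)=\sum_{j\geq2}v_j\frac{(1-x)^j}{j!}\int u^{j-2}\Lambda(\d u),$$
that is, if and only if $H''=S_\Lambda$ near $1$. On the other hand, \eqref{AR1} gives
$$\sum_{n\geq1}G^m(n,1)\,w_n\frac{z^n}{n!}=H(x)-xH'(x)=\int_x^1tH''(t)\,\d t .$$
By \eqref{Gn1}, $H''(x)$ is therefore the right side of \eqref{main} when $x<1$ is close to $1$. Both sides of \eqref{main} are analytic on $]0,\infty[$, and (i) follows.

(ii) Sufficiency is Bertoin's theorem \cite{Be}. Suppose that $\PD(\alpha,\theta)$ is reversible for ${\bf X}$. We first show that the chains $\Pi_{|[n]}$ are then in detailed balance.

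Letting $x\to\infty$ in \eqref{main} gives $\Lambda(\{0\})=0$. Let $q^{\tt c}(\x,\d\x')$ be the kernel which, at rate $u^{-2}\Lambda(\d u)$, selects each term of $\x$ with probability $u$ and merges the selected terms. Let $q^{\tt s}$ be the kernel which splits each term according to $\nu$. Let $J^{\tt c}$ and $J^{\tt s}$ be the measures on pairs $(\x,\x')$ obtained by giving $\x$ the law $\PD(\alpha,\theta)$, and put $q=q^{\tt c}+q^{\tt s}$ and $J=J^{\tt c}+J^{\tt s}$.

The functions $\x\mapsto{\tt p}_{\x}({\bf n})$ span an algebra ${\mathcal A}$, which is dense in $C(\PM)$ by the Stone-Weierstrass theorem. Each $f\in{\mathcal A}$ is the mean of a function of the paint-box restricted to some $[n]$, and $\Pi_{|[n]}$ has bounded rates. Hence, for $\x$ with $x_0=0$, the integral $\int|f(\x')-f(\x)|\,q(\x,\d\x')$ is bounded, and $t^{-1}(\E_{\x}f({\bf X}(t))-f(\x))$ converges boundedly to $\int(f(\x')-f(\x))\,q(\x,\d\x')$ as $t\to0$. Reversibility thus gives
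$$\int\big(F(\x,\x')-F(\x',\x)\big)\,\d J=0\qquad\hbox{for all }F\in{\mathcal A}\otimes{\mathcal A}.$$
Taking $F=f(\x)g(\x')({\tt p}_{\x'}(2)-{\tt p}_{\x}(2))^2$, we see that the finite measure $({\tt p}_{\x'}(2)-{\tt p}_{\x}(2))^2J$ is symmetric. Coagulations strictly increase ${\tt p}_{\x}(2)=\sum x_i^2$, and dislocations strictly decrease it. So $J^{\tt s}$ is the image of $J^{\tt c}$ by the exchange of the two coordinates.

In particular, under both measures the finer of the two sequences has pairwise distinct terms. The terms which are merged, or the fragments which are created, are then exactly the terms of the finer sequence which are absent from the coarser one. So the pair of sequences determines how they are nested. Sampling $n$ points from the finer sequence, we obtain
$$\rho_n(\gamma')Q_n(\gamma',\gamma)=\rho_n(\gamma)Q_n(\gamma,\gamma')$$
whenever $\gamma'$ is strictly finer than $\gamma$.

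Take for $\gamma'$ the partition of $[k+1]$ into singletons, and for $\gamma$ a partition with $k$ blocks. We get $\int(1-u)^{k-1}\Lambda(\d u)=G(1,1)/(k+\tau)$ for all $k\geq1$, so $\Lambda=G(1,1)\Lambda_\tau$. By \eqref{main}, the function $x^{-1}\int\varphi_r(x)m(\d r)$ is then constant. It tends to $0$ at infinity, so $m$ is carried by $\{0\}$. \QED

Let us now exhibit solutions of \eqref{main}. The choice $m=\delta_\infty$ requires $S_\Lambda(x)=x^{-1}+x^{-2}$. This is impossible for $\theta<0$, because $S_\Lambda(x)=O(x^{-\tau-2})$ as $x\to0$. For $\theta\geq0$, the substitution $t=u/(1-u)$ shows that it holds for
\begin{equation}\label{bin}
\Lambda^{\rm bin}(\d u)=
\begin{cases}
\big((1-u)^\tau+\tau u(1-u)^{\tau-1}\big)\d u&\hbox{if }\tau>0,\\
\d u+\delta_1(\d u)&\hbox{if }\tau=0.
\end{cases}
\end{equation}
For $\tau=1$ this is Lebesgue measure, which gives the example of the Introduction.

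More generally, for $\xi>0$ let $m_\xi$ be the law of $\xi^{-1/\alpha}T_1$, and let $m_0=\delta_\infty$. The Laplace transform of $T_1$ gives
\begin{equation}\label{mxi}
\int\varphi_r(x)\,m_\xi(\d r)=\frac x{x+\xi}.
\end{equation}
For $\xi>0$, the corresponding dislocations have a simple meaning. By scaling, and up to a constant factor in the rate, a mass is split according to $\PD(\alpha,-\alpha)$, and then a proportion $1/(1+\xi)$ of the fragments is glued back together.

\begin{corollary}\label{C1}
Call $\Lambda$ admissible if $\PD(\alpha,\theta)$ is invariant for some EFC process whose coagulations are governed by $\Lambda$.

{\rm (i)} For all $0<\alpha<1$ and $\theta>-\alpha$, the admissible measures form a convex cone of infinite dimension.

{\rm (ii)} For $p,q>0$, the measure $u^{p-1}(1-u)^{q-1}\d u$ is admissible if and only if $p=1$ and either $q=\tau+1$ or $\max(1,\tau)\leq q<\tau+1$. In particular, the Bolthausen-Sznitman coalescent $(p=q=1)$ is admissible if and only if $0\leq\theta\leq\alpha$.
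\end{corollary}

\proof (i) The cone property is clear from \eqref{main}. For $0<t<1$, the measure $(t-u)^\tau{\bf 1}_{\{u<t\}}\d u$ has transform $S(x)=t^{\tau+1}/(1-t+tx)$. With $\xi=(1-t)/t$, we have
$$\frac1x-\frac{t^2}{1-t+tx}=(1-t)\Big(\frac1x+\frac1{x(x+\xi)}\Big).$$
Let $h\geq0$ be a bounded measurable function on $[0,1]$ which vanishes on $[0,1/2]$. For $A$ large enough, both measures
\begin{align*}
\Lambda(\d u)&=\Big(A(1-u)^\tau-\int_u^1(t-u)^\tau h(t)\,\d t\Big)\d u,\\
m&=\Big(A-\int_0^1t^{\tau-1}h(t)\,\d t\Big)\delta_0+\int_0^1(1-t)t^{\tau-1}h(t)\,m_{(1-t)/t}\,\d t
\end{align*}
are nonnegative, and they fulfill \eqref{main} by \eqref{mxi}. The function $S_\Lambda$ determines the moments of $A\delta_1(\d t)-t^{\tau+1}h(t)\d t$, and hence $h$ almost everywhere. This proves (i).

(ii) Suppose that \eqref{main} holds. As $x\to\infty$, the kernel $(\tau+1)x(1-u+ux)^{-\tau-2}$ is an approximate identity at $u=0$. So $xS_\Lambda(x)$ tends to the limit at $0$ of the density of $\Lambda$. It also tends to the mass of $m$, which is positive and finite. Hence $p=1$, and $m$ has mass $1$.

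Let $\sigma=\tau+1-q$, and let $R$ have density $(\tau+1)(1+t)^{-\tau-2}$ on $]0,\infty[$. When $p=1$, the substitution $t=ux/(1-u)$ gives $xS_\Lambda(x)=\E((1+R/x)^\sigma)$. For a probability measure $m$, equation \eqref{main} thus becomes
\begin{equation}\label{beta}
\int\varphi_r(x)\,m(\d r)=x\,\E\big((1+R/x)^\sigma-1\big).
\end{equation}
The left side is nondecreasing in $x$, with values in $[0,1]$. The right side is negative if $\sigma<0$, and strictly decreasing if $\sigma>1$. For $0<\sigma\leq1$, it increases to $\sigma\E(R)$, where $\E(R)=1/\tau$ if $\tau>0$ and $\E(R)=\infty$ otherwise. So $\sigma=0$ or $0<\sigma\leq\min(1,\tau)$, which is the stated condition.

Conversely, $\sigma=0$ is Bertoin's case. Let $0<\sigma\leq\min(1,\tau)$, and let $V$ be a beta$(1-\sigma,1+\sigma)$ variable independent of $R$, with $V=0$ if $\sigma=1$. Euler's integral gives $(1+t)^\sigma-1=\sigma\E(t/(1+tV))$. The right side of \eqref{beta} is therefore $\sigma\E(Rx/(x+RV))$. By \eqref{mxi}, the probability measure $m=(1-\sigma/\tau)\delta_0+\sigma\E(R\,m_{RV})$ is a solution. \QED

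\section{Processes with simultaneous collisions}

We now drop the assumption that coagulations are simple. Introduce the polynomials $P_k$ and the measure $\omega$ on $]0,\infty[$ defined by
$$(1-Y)^{\tau+1}\e^{Yt}=\sum_{k\geq0}P_k(t)\frac{Y^k}{k!},\qquad\omega(\d\zeta)=\frac{\zeta^{\tau-1}\e^{-\zeta}}{\Gamma(\tau+1)}\,\d\zeta .$$
Observe that $v_j=\int\zeta^j\omega(\d\zeta)$ for $j\geq1$.

\begin{theorem}\label{T2}
Consider an arbitrary EFC process, with characteristics $\kappa,\mu,\eta,\nu$.

{\rm (i)} The law $\PD(\alpha,\theta)$ is invariant if and only if $\kappa=\eta=0$, $\mu(x_3>0)=0$, and for all $k\geq2$ and ${\bf n}\in\N^k$,
\begin{align}
G({\bf n})=\int\mu(\d\x)\int\omega(\d\zeta)\Big(&P_k(\zeta)-P_k(\zeta x_0)-P_{k-1}(\zeta x_0)\sum_{i}\big(b_{n_i}(\zeta x_1)+b_{n_i}(\zeta x_2)\big)\nonumber\\
&-P_{k-2}(\zeta x_0)\sum_{i\neq j}b_{n_i}(\zeta x_1)\,b_{n_j}(\zeta x_2)\Big).\label{G2}
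\end{align}
Given a coagulation measure $\mu$ carried by $\{x_3=0\}$, such a process exists if and only if the right side of \eqref{G2} is always nonnegative.

{\rm (ii)} Suppose that $\PD(\alpha,\theta)$ is invariant. If $\theta<0$, or more generally if $\liminf n^{-\alpha}\Phi(n)=0$, then the coagulations are simple, so the process is one of those in Theorem \ref{T1}.

{\rm (iii)} For every $\theta\geq0$, there is an EFC process with $\mu(x_2>0)>0$ for which $\PD(\alpha,\theta)$ is invariant.
\end{theorem}

We shall need some estimates on the polynomials $b_n$.

\begin{lemma}\label{L4}
For all $n,j\geq1$, we have $(j-1)!\,\beta_{n,j}\geq1-3(j-1)n^{-\alpha}$. Further, there is a constant $A$, which depends only on $\alpha$, such that
$$t(1-3tn^{-\alpha})\leq\e^{-t}b_n(t)\leq At\qquad\hbox{for all }t\geq0 .$$
\end{lemma}

\proof Let $Z_j$ be the sum of $j$ independent variables with generating function $w$. Then
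$$(j-1)!\,\beta_{n,j}=\frac{\P(Z_j=n)}{j\,\P(Z_1=n)}.$$
When $Z_j=n$, at most one summand exceeds $n/2$. As $\P(Z_1=n)$ decreases with $n$, it follows that $\P(Z_j=n)\geq j\,\P(Z_1=n)\,\P(Z_{j-1}<n/2)$. By Markov's inequality,
$$\P(Z_{j-1}\geq n/2)\leq\frac{1-w(\e^{-1/n})^{j-1}}{1-\e^{-1/2}}\leq3(j-1)n^{-\alpha}.$$
This proves the first claim. Multiplying by $t^j/(j-1)!$ and summing over $j$ gives the lower bound on $b_n$.

Expanding $\e^{-t}\e^{tw(z)}=\E(\e^{-(1-z)T_t})$ in powers of $z$, we find $w_n\e^{-t}b_n(t)=\E(T_t^n\e^{-T_t})$. The density of $T_1$ is bounded, and equivalent at infinity to that of $\pi$. So the law of $T_1$ is dominated by $A\pi$ for some $A$, and by scaling the law of $T_t$ is dominated by $At\pi$. This gives the upper bound. \QED

\noindent{\bf Proof of Theorem \ref{T2}:}\hskip10pt In the first three steps, we suppose that $\PD(\alpha,\theta)$ is invariant. We rewrite \eqref{B} so that all its terms are nonnegative:
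\begin{equation}\label{B2}
\sum_{|I|\geq2}v_{k-|I|+1}G({\bf n}_I)+\sum_{{\bf j}\neq(1,\ldots,1)}v_{|{\bf j}|}{\tt c}({\bf j})\prod_{i=1}^k\beta_{n_i,j_i}=v_k\Big(\lambda_k+\sum_{i=1}^k\Phi(n_i)\Big).
\end{equation}

{\it Step 1: an upper bound on $\Phi$.} Apply \eqref{B2} to $(n,1,\ldots,1)$ with $k$ ones, and keep only the pairs $I$ which contain the first index. We get $kv_kG(n,1)\leq v_{k+1}(\lambda_{k+1}+\Phi(n))$. Since $v_{k+1}=(k+\tau)v_k$, \eqref{AR1} turns this into
$$\Phi(n+1)+\lambda_{k+1}\leq\Big(1+\frac{\alpha+\theta/k}{n-\alpha}\Big)\big(\Phi(n)+\lambda_{k+1}\big).$$
Therefore
\begin{equation}\label{up}
\Phi(n)=O(n^{\alpha+\theta/k})\qquad\hbox{for every fixed }k\geq1 .
\end{equation}
As $\Phi(n)\geq\eta n$ for $n\geq2$, we deduce that $\eta=0$.

{\it Step 2: there is no Kingman component.} Apply \eqref{B2} to $(n,\ldots,n)\in\N^k$, and keep only the terms with $|{\bf j}|=k+1$. We get
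$$\kappa\,k(k+\tau)\beta_{n,2}\leq\lambda_k+k\Phi(n).$$
Letting $k\to\infty$ gives $\kappa\beta_{n,2}\leq\kappa/2$. By Lemma \ref{L4}, $\beta_{n,2}>1/2$ for large $n$. So $\kappa=0$, and $\lambda_k=o(k^2)$.

{\it Step 3: a lower bound on $\Phi$.} Let $d\geq2$. We show that
\begin{equation}\label{low}
\mu(x_d>0)>0\quad\Longrightarrow\quad\liminf_{n\to\infty}n^{-\alpha(d-1)}\Phi(n)>0 .
\end{equation}
Put $\varepsilon=n^{-\alpha}$ and $Y=1-\varepsilon$. Apply \eqref{B2} to $(n,\ldots,n)\in\N^k$, drop the first sum, multiply by $Y^k/k!$ and sum over $k$. By \eqref{paint} and Tonelli's theorem, as $n\to\infty$,
\begin{align}
\int\mu(\d\x)\int\omega(\d\zeta)\,\e^{Y\zeta x_0}&\Big(\prod_{i\geq1}\big(1+Yb_n(\zeta x_i)\big)-\prod_{i\geq1}(1+Y\zeta x_i)\Big)\nonumber\\
&\leq\varepsilon^{-\tau-1}\Phi(n)+o(\varepsilon^{-\tau-2}).\label{gain}
\end{align}
The integrand is nonnegative, and $\e^{Y\zeta x_0}\prod(1+Y\zeta x_i)\leq\e^\zeta$. Since $\e^{-t}+t\geq\max(1,t)$, Lemma \ref{L4} gives, for $4\varepsilon t\leq1$,
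$$\e^{-t}\big(1+Yb_n(t)\big)\geq\e^{-t}+t-\varepsilon t-3\varepsilon t^2\geq(1-4\varepsilon t)\max(1,t).$$
Choose $\delta>0$ with $\mu(x_d\geq\delta)>0$. When $x_d\geq\delta$ and $\zeta\leq1/(8\varepsilon)$, we obtain
$$\e^{Y\zeta x_0}\prod_{i\geq1}\big(1+Yb_n(\zeta x_i)\big)\geq\e^\zeta(1-4\varepsilon\zeta)\prod_{i\geq1}\max(1,\zeta x_i)\geq\tfrac12\e^\zeta(\delta\zeta)^d .$$
Restrict the integral in \eqref{gain} to $x_d\geq\delta$ and $1/(16\varepsilon)\leq\zeta\leq1/(8\varepsilon)$. For large $n$, it is then at least a positive constant times $\varepsilon^{-\tau-d}$. This proves \eqref{low}.

Comparing \eqref{low} for $d=3$ with \eqref{up} for large $k$, we get $\mu(x_3>0)=0$. When $\theta<0$, \eqref{up} gives $\Phi(n)=o(n^\alpha)$. So (ii) follows from \eqref{low} with $d=2$.

{\it Step 4: solving the balance equations.} Let now $\kappa=0$, let $\mu$ be any coagulation measure carried by $\{x_3=0\}$, and let $G$ be the solution of \eqref{B}. Take indeterminates $y_1,y_2,\ldots$, and set
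$$Y=\sum_ny_n,\qquad b(t)=\sum_ny_nb_n(t),\qquad{\mathcal G}=\sum_{k\geq1}\frac1{k!}\sum_{{\bf n}\in\N^k}G({\bf n})\,y_{n_1}\cdots y_{n_k}.$$
We multiply \eqref{B} by $y_{n_1}\cdots y_{n_k}/k!$ and sum. Since ${\tt c}({\bf j})=\int({\tt p}_{\x}({\bf j})-{\bf 1}_{\{{\bf j}=(1,\ldots,1)\}})\mu(\d\x)$, formula \eqref{paint} gives the identity of formal series
\begin{equation}\label{GF}
\frac{\mathcal G}{(1-Y)^{\tau+1}}=\int\mu(\d\x)\int\omega(\d\zeta)\Big(\e^{Y\zeta}-\e^{Y\zeta x_0}\big(1+b(\zeta x_1)\big)\big(1+b(\zeta x_2)\big)\Big).
\end{equation}
Multiplying by $(1-Y)^{\tau+1}$ and reading off the coefficients yields \eqref{G2}. Together with Lemma \ref{L1} and Steps 1 to 3, this proves (i); note that by \eqref{AR1}, the values of $G$ for $k\geq 2$ determine those for $k=1$.

{\it Step 5: an example with double collisions.} Let $\mu^*$ be the image of $u^{-2}(1-u)^\tau\d u$ by $u\mapsto(u/2,u/2,0,\ldots)$, and let $G^*$ be the corresponding solution of \eqref{B}. In \eqref{GF}, substitute $a=\zeta u$ and $\ell=\zeta(1-u)$. Then $\zeta^{\tau-1}u^{-2}(1-u)^\tau\d\zeta\,\d u=a^{-2}\ell^\tau\d a\,\d\ell$, and the integral in $\ell$ produces the factor $(1-Y)^{-\tau-1}$. Hence
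$${\mathcal G}^*=\int_0^\infty a^{-2}\e^{-a}\Big(\e^{Ya}-\big(1+b(a/2)\big)^2\Big)\d a .$$
So $G^*({\bf n})=(k-2)!$ for $k\geq3$. For $k=2$, Lemma \ref{L4} gives
$$G^*(n,n')=1-\int_0^\infty\e^{-2t}b_n(t)b_{n'}(t)\frac{\d t}{t^2}\geq-A\int_0^\infty\e^{-t}b_n(t)\frac{\d t}t=-A\,\frac{\alpha(n-1)!}{w_n}.$$
The last equality comes from $\sum_jw(z)^j/j=-\alpha\ln(1-z)$. By \eqref{Gr}, we thus have $G^*+AG_\infty\geq0$ for all $k\geq2$.

When $\theta\geq0$, $G_\infty$ is the solution of \eqref{B} for the simple coagulations governed by the measure $\Lambda^{\rm bin}$ of \eqref{bin}. Let $\mu$ be the sum of $\mu^*$ and of the coagulation measure which corresponds to $A\Lambda^{\rm bin}$. The solution of \eqref{B} for $\mu$ is $G^*+AG_\infty$, and (iii) follows from Lemma \ref{L1}. \QED

We finish with the one-parameter laws, for which the answer is quite different.

\begin{theorem}\label{T3}
Let $\theta>0$. The law $\PD(0,\theta)$ is invariant for an EFC process if and only if $\mu=0$, $\eta=0$, and $\nu$ is carried by $\{x_1+x_2=1\}$ with
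$$\nu(x_1\in\d s)=\frac{\kappa\theta}{s(1-s)}\,\d s,\qquad1/2\leq s<1 .$$
It is then reversible.
\end{theorem}

\proof By the Ewens sampling formula, $\rho_n(\gamma)$ is now proportional to $v_kw_{n_1}\cdots w_{n_k}$ with $v_k=\theta^{k-1}$ and $w_n=(n-1)!$. With these weights, the derivation of \eqref{B} and the uniqueness of its solution are unchanged.

Suppose that $\PD(0,\theta)$ is invariant. At $(1,1)$ and $(1,1,1)$, equation \eqref{B} reads
$$\theta\lambda_2=G(1,1),\qquad\theta^2\lambda_3=3\theta G(1,1)+G(1,1,1).$$
Hence $\lambda_3\geq3\lambda_2$. But $\lambda_3=3\lambda_2-2{\tt c}(3)$, and ${\tt c}(3)=\int\sum_{i\geq 1} x_i^3\,\mu(\d\x)$. So $\mu=0$.

The measure $\nu$ of the statement has splitting rates ${\tt s}(n,n')=\kappa\theta\,w_nw_{n'}/w_{n+n'}$. Under $\rho_n$, these are in detailed balance with binary coagulations at rate $\kappa$. By the uniqueness of the solution of \eqref{B}, no other pair $(\eta,\nu)$ is possible. \QED

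The reversibility in Theorem \ref{T3} is an instance of the classical detailed balance for binary coagulation and fragmentation; see \cite{DGG} and Section 2.3 of \cite{Ha}. What the theorem adds is that no other EFC process, reversible or not, has this equilibrium.

\end{document}
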